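\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{intro}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\rdd}{\mathbb{R}^{2d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tM}{\tilde{M}}

\begin{document}

\begin{abstract}
Cordero, Nicola and Rodino proved that the Gabor matrix of a Fourier integral operator (FIO) of Schr\"odinger type decays away from the graph of its canonical transformation, at a rate equal to the number of bounded derivatives of the symbol. We obtain this theorem by iterating one first order identity, with no expansion of the phase. Their boundedness theorems on modulation spaces then follow from changes of variables and Minkowski's inequality, for all exponents at once. This covers mixed norms and symbols in $M^{\infty,1}$, and requires no frame expansion, interpolation or sampling.
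\end{abstract}

\title[Almost Diagonalization of FIOs]{A Short Proof of the Almost Diagonalization of Fourier Integral Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A Fourier integral operator (FIO) is expected to move a wave packet as its canonical transformation moves a point of phase space. This point of view goes back to C\'ordoba and Fefferman \cite{CF}. For the operators that arise from Schr\"odinger equations with Hamiltonians of quadratic growth, whose $L^2$ theory is due to Asada and Fujiwara \cite{AF}, the appropriate wave packets are the time-frequency shifts of a fixed window $g$,
\[
\pi(w)g(t)=e^{2\pi i\eta t}g(t-y),\qquad w=(y,\eta)\in\rdd .
\]

The operators in question have the form
\begin{equation}\label{fio}
Tf(x)=\int_{\rd}e^{2\pi i\Phi(x,\eta)}\sigma(x,\eta)\hat f(\eta)\,d\eta,
\qquad f\in\cS(\rd),
\end{equation}
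with a bounded symbol $\sigma$. Throughout the paper the phase $\Phi\in C^\infty(\rdd)$ is real and satisfies
\begin{equation}\label{A}
\partial^\alpha\Phi\in L^\infty(\rdd)\quad\text{for }|\alpha|\geq2,
\end{equation}
\begin{equation}\label{B}
|\det\partial^2_{x,\eta}\Phi|\geq\delta>0\quad\text{on }\rdd .
\end{equation}
Its canonical transformation is the bilipschitz diffeomorphism $\chi$ of $\rdd$ given by
\begin{equation}\label{chi}
\chi\big(\nabla_\eta\Phi(x,\eta),\eta\big)=\big(x,\nabla_x\Phi(x,\eta)\big).
\end{equation}

Our first purpose is to simplify the proof of the main theorem of Cordero, Nicola and Rodino \cite{CNR}, which we state as follows (see Theorem \ref{main}).

\begin{intro}\label{I1}
Let $k\geq0$ be an integer, $\sigma\in W^{k,\infty}(\rdd)$ and $g\in\cS(\rd)$. There is a constant $C=C(d,k,\Phi,g)$ such that
\[
|\la T\pi(w)g,\pi(w')g\ra|\leq C\|\sigma\|_{W^{k,\infty}}\la\chi(w)-w'\ra^{-k},
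\qquad w,w'\in\rdd .
\]
\end{intro}

Taking $k=2N$ and $w,w'$ in the lattice of a Gabor frame, one gets \cite[Theorems 1 and 3.3]{CNR}. The pseudodifferential case, where $\chi$ is the identity, was treated in \cite{Gr2,RT}. For operators with decay of every order see also \cite{Bony,Tataru}.

The proof in \cite{CNR} splits $\Phi$ into its tangent affine function at a point $z$ and a second order integral remainder $R_z$. It then expands $(1-\Delta)^N$ on a product containing $e^{2\pi iR_z}$ and estimates the resulting polynomials in the derivatives of $R_z$. A separate lemma, which treats the two components of $\chi$ by different arguments, converts the outcome into decay away from the graph. The later papers \cite{CGN,CGNR,CN}, devoted to rougher symbols, rely on the same splitting and absorb $e^{2\pi iR_z}$ into a family of windows depending on $z$.

Here the phase is left intact. An entry of the Gabor matrix is an oscillatory integral $I(a)$ with an amplitude $a$, and each coordinate $\rho_j$ of its displacement from the graph satisfies
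\begin{equation}\label{idea}
\rho_jI(a)=I(La),\qquad
L=\frac1{2\pi i}\,\partial_j+\partial_j\Phi(z+\cdot)-\partial_j\Phi(z).
\end{equation}
The operator $L$ costs one derivative or one power of decay, so it can be applied $k$ times. There is no Taylor remainder to estimate, and no higher derivative of an exponential occurs. The passage to $\chi$ is one triangle inequality. The method is still integration by parts: $L$ is the conjugate of $(2\pi i)^{-1}\partial_j$ by $e^{2\pi iR_z}$, and the saving comes from working with $L$ alone and never expanding its powers. Iterating first order operators adapted to a Lagrangian is a classical idea, which underlies H\"ormander's definition of Lagrangian distributions \cite[Section 25.1]{Ho} and the commutator characterizations of Beals \cite{Beals} and Bony \cite{Bony}.

Our second purpose is to shorten the way from Theorem \ref{I1} to boundedness on the modulation spaces $M^{p,q}_\mu$. These spaces and the classes of weights $\cM_{v_s}$ are recalled in Section \ref{tools}. We write $\tM^{p,q}_\mu$ for the closure of $\cS$ in $M^{p,q}_\mu$; it is the whole space if $p,q<\infty$. The next statement contains \cite[Theorems 2 and 4.1]{CNR} (see Theorem \ref{mp}).

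\begin{intro}\label{I2}
Let $s\geq0$, $k>2d+s$, $\sigma\in W^{k,\infty}(\rdd)$ and $\mu\in\cM_{v_s}$. Then $T$ has a bounded extension $\tM^p_{\mu\circ\chi}\to\tM^p_\mu$ for $1\leq p\leq\infty$.
\end{intro}

For $p\neq q$ a further hypothesis is needed \cite[Proposition 7.1]{CNR}. The one introduced in \cite{CNR} is
\begin{equation}\label{osc}
\sup_{x,x',\eta}|\nabla_x\Phi(x,\eta)-\nabla_x\Phi(x',\eta)|<\infty .
\end{equation}

\begin{intro}\label{I3}
If \eqref{osc} is added to the hypotheses of Theorem \ref{I2}, then $T$ has a bounded extension $\tM^{p,q}_{\mu\circ\chi}\to\tM^{p,q}_\mu$ for $1\leq p,q\leq\infty$.
\end{intro}

The unweighted case is \cite[Theorems 3 and 5.2]{CNR}, where it is proved by means of four Schur conditions, complex interpolation and duality. We use instead that \eqref{osc} places $\chi$ at bounded distance from a triangular map, which acts on $L^{p,q}$ by two substitutions (Theorem \ref{mpq}). The closest earlier argument is that of Fern\'andez, Galbis and Primo \cite[Section 3.2]{FGP}. They exploit the same triangular structure, also with weights, for a lattice approximation of $\chi$, after writing the Gabor matrix as a series of shifted diagonals. In continuous variables the triangular map is a diffeomorphism, so that neither frames nor a count of multiplicities is needed. For linear maps the substitution appears in the work of F\"uhr and Shafkulovska \cite{FS}.

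Finally, Section \ref{rough} deals with symbols that need not be differentiable (Theorem \ref{sj}).

\begin{intro}\label{I4}
Let $\sigma\in M^{\infty,1}(\rdd)$ and $1\leq p,q\leq\infty$. If $p=q$, or if \eqref{osc} holds, then $T$ has a bounded extension to $\tM^{p,q}$.
\end{intro}

The first case is \cite[Theorem 6.1]{CNR}, whose proof uses variable windows, Wiener amalgam spaces and sampling on separated sets. The second is due to Cordero and Nicola \cite[Theorem 1.1]{CN}, who combine Schur tests with a localized Bernstein inequality. Both become corollaries of the smooth case once $\sigma$ is written as a superposition of modulated smooth symbols. This way of viewing $M^{\infty,1}$ is borrowed from Sj\"ostrand \cite{Sj} and Boulkhemair \cite{Bou}.

\medskip

\textbf{Notation.} We write $xy$ for the scalar product, $\la u\ra=(1+|u|^2)^{1/2}$ and $v_s(u)=\la u\ra^s$. The pairing $\la f,g\ra$ extends $\int f\bar g$, and $\hat f(\eta)=\int f(t)e^{-2\pi it\eta}dt$. Derivatives are taken in the sense of distributions, and $\|\sigma\|_{W^{k,\infty}}=\max_{|\alpha|\leq k}\|\partial^\alpha\sigma\|_{L^\infty}$, where $k$ is always a nonnegative integer. The constants implicit in $\lesssim$ and $\asymp$ may depend on $d$, $k$, the phase, the windows, the weights and the exponents, but not on $\sigma$, on $f$ or on points of phase space.

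\section{Time-Frequency Tools}\label{tools}

The standard facts listed here can be found in \cite[Chapters 11 and 12]{Gr}. None of them is needed for Theorem \ref{I1}.

\subsection{The short-time Fourier transform}
Fix $g\in\cS(\rd)$ with $\|g\|_{L^2}=1$, and for $f\in\cS'(\rd)$ put $V_gf(w)=\la f,\pi(w)g\ra$. This is a continuous function of polynomial growth on $\rdd$, and a Schwartz function if $f\in\cS(\rd)$. The inversion formula
\begin{equation}\label{inv}
f=\int_{\rdd}V_gf(w)\,\pi(w)g\,dw
\end{equation}
holds weakly in $\cS'(\rd)$.

\subsection{Weights and modulation spaces}\label{modsp}
For $s\geq0$, the class $\cM_{v_s}$ consists of the positive weights $\mu$ on $\rdd$ with
\begin{equation}\label{moderate}
\mu(w')\lesssim\la w'-w\ra^s\mu(w).
\end{equation}
It is clearly stable under $\mu\mapsto\mu\circ\chi$ when $\chi$ is Lipschitz. For $1\leq p,q\leq\infty$, let $\|F\|_{L^{p,q}}$ be the $L^q$ norm of $\xi\mapsto\|F(\cdot,\xi)\|_{L^p}$. Minkowski's integral inequality gives
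\begin{equation}\label{young}
\|h*F\|_{L^{p,q}}\leq\|h\|_{L^1}\|F\|_{L^{p,q}} .
\end{equation}
Feichtinger's modulation space $M^{p,q}_\mu$ is the Banach space of those $f\in\cS'(\rd)$ for which
\[
\|f\|_{M^{p,q}_\mu}=\|\mu V_gf\|_{L^{p,q}}<\infty .
\]
Another window gives an equivalent norm. We abbreviate $M^p_\mu=M^{p,p}_\mu$ and omit $\mu$ when $\mu\equiv1$. Time-frequency shifts are isometries of $M^{p,q}$, because they translate $|V_gf|$.

The Schwartz class is dense in $M^{p,q}_\mu$ if $p,q<\infty$, and $M^1_\mu$ is continuously embedded in every $M^{p,q}_\mu$. In particular,
\begin{equation}\label{closure}
M^1_\mu\subset\tM^{p,q}_\mu,\qquad1\leq p,q\leq\infty .
\end{equation}

\section{Decay of the Gabor matrix of FIOs}\label{diag}

Let us first recall why \eqref{chi} defines a bilipschitz map. By Hadamard's global inversion theorem \cite[Section 6.2]{KP}, a smooth map $\R^n\to\R^n$ whose differential is everywhere invertible, with uniformly bounded inverse, is a diffeomorphism. In view of Cramer's rule, a smooth map with bounded differential and with Jacobian determinant bounded away from zero is therefore a bilipschitz diffeomorphism. By \eqref{A} and \eqref{B} this applies to
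\[
P(x,\eta)=(\nabla_\eta\Phi(x,\eta),\eta),\qquad
Q(x,\eta)=(x,\nabla_x\Phi(x,\eta)),
\]
which both have Jacobian determinant $\det\partial^2_{x,\eta}\Phi$. Formula \eqref{chi} says that $\chi=Q\circ P^{-1}$.

Amplitudes on $\rdd$ will be measured by the norms
\[
[a]_l=\max_{|\alpha|\leq l}\int_{\rdd}\la u\ra^{l-|\alpha|}|\partial^\alpha a(u)|\,du,
\qquad l=0,1,2,\dots
\]

\begin{theorem}\label{main}
Let $\sigma\in W^{k,\infty}(\rdd)$ and $g\in\cS(\rd)$. Given $w=(y,\eta)$ and $w'=(x,\xi)$ in $\rdd$, put $\rho=(\xi,y)-\nabla\Phi(x,\eta)$. Then
\begin{equation}\label{decay}
|\la T\pi(w)g,\pi(w')g\ra|
\lesssim\frac{\|\sigma\|_{W^{k,\infty}}}{\la\rho\ra^{k}}
\lesssim\frac{\|\sigma\|_{W^{k,\infty}}}{\la\chi(w)-w'\ra^{k}} .
\end{equation}
\end{theorem}

\begin{proof}
Set $z=(x,\eta)$, $\zeta=(\xi,y)$, $G=\bar g\otimes\hat g$ and
\[
I(a)=\int_{\rdd}E(u)a(u)\,du,\qquad E(u)=e^{2\pi i(\Phi(z+u)-\zeta u)} .
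\]
The Fourier transform of $\pi(w)g$ is $e^{-2\pi iy(\tau-\eta)}\hat g(\tau-\eta)$. Inserting it in \eqref{fio} and translating the variables of integration by $z$, we find
\begin{equation}\label{entry}
\la T\pi(w)g,\pi(w')g\ra=e^{-2\pi ix\xi}\,I\big(\sigma(z+\cdot)G\big).
\end{equation}

Fix $j\in\{1,\dots,2d\}$ and put
\[
r(u)=\partial_j\Phi(z+u)-\partial_j\Phi(z),\qquad La=\frac1{2\pi i}\,\partial_ja+ra .
\]
By \eqref{A} and $r(0)=0$, there is a constant $A$, independent of $z$ and $j$, such that $|\partial^\alpha r(u)|\leq A\la u\ra$ for $|\alpha|<k$. For $1\leq l\leq k$ we have $[\partial_ja]_{l-1}\leq[a]_l$ by definition, and $[ra]_{l-1}\leq2^{l-1}A[a]_l$ by the product rule. Hence
\begin{equation}\label{step}
[La]_{l-1}\leq(1+2^kA)\,[a]_l,\qquad1\leq l\leq k .
\end{equation}
If $[a]_1<\infty$, then $Ea$ and its derivative $\partial_j(Ea)=2\pi iE\,(La-\rho_ja)$ are integrable, so the integral of the latter is zero. This is the identity $\rho_jI(a)=I(La)$ announced in \eqref{idea}. When $[a]_k<\infty$, \eqref{step} allows us to use it $k$ times:
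\[
|\rho_j|^k|I(a)|=|I(L^ka)|\leq[L^ka]_0\leq(1+2^kA)^k[a]_k .
\]
As $j$ is arbitrary and $|I(a)|\leq[a]_k$, it follows that $|I(a)|\lesssim\la\rho\ra^{-k}[a]_k$. The first inequality in \eqref{decay} now results from \eqref{entry}, since $[\sigma(z+\cdot)G]_k\leq2^k\|\sigma\|_{W^{k,\infty}}[G]_k$.

The second one holds because $\chi$ is Lipschitz and $\chi(P(z))=Q(z)$:
\begin{align*}
|\chi(w)-w'|&\leq|\chi(w)-\chi(P(z))|+|Q(z)-w'|\\
&\lesssim|y-\nabla_\eta\Phi(z)|+|\nabla_x\Phi(z)-\xi|\lesssim|\rho| .\qedhere
\end{align*}
\end{proof}

\begin{remark}
The first inequality in \eqref{decay} does not use \eqref{B}, and so it contains \cite[Theorem 3.1]{CNR} as well. Its constant is at most
\[
2^k(2d+1)^{k/2}(1+2^kA)^k\,[\bar g\otimes\hat g]_k,
\]
where $A$ involves only the derivatives of $\Phi$ of orders $2,\dots,\max(2,k)$.
\end{remark}

\section{Boundedness of FIOs on $M^p_\mu$}

From now on $\|g\|_{L^2}=1$. As in \cite{CN}, we regard the Gabor matrix as an integral kernel on $\rdd$. Theorem \ref{main} then bounds $T$ by a change of variables followed by a convolution, and the change of variables only has to be correct up to a bounded error.

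\begin{lemma}\label{dom}
Let $s\geq0$, $k>2d+s$, $\sigma\in W^{k,\infty}(\rdd)$ and $\mu\in\cM_{v_s}$. Let $\kappa$ be a bilipschitz diffeomorphism of $\rdd$ such that $\chi-\kappa$ is bounded. For $f\in\cS(\rd)$ put $F=(\mu\circ\chi)|V_gf|$. Then
\[
\|Tf\|_{M^{p,q}_\mu}\lesssim\|\sigma\|_{W^{k,\infty}}\|F\circ\kappa^{-1}\|_{L^{p,q}},
\qquad1\leq p,q\leq\infty,
\]
with a constant that also depends on $\kappa$.
\end{lemma}

\begin{proof}
We may suppose $\|\sigma\|_{W^{k,\infty}}=1$. Since $V_gf$, $g$ and $\hat g$ are integrable and $\sigma$ is bounded, \eqref{inv} and Fubini's theorem give
\[
V_g(Tf)(w')=\int_{\rdd}\la T\pi(w)g,\pi(w')g\ra\,V_gf(w)\,dw .
\]
By \eqref{moderate} we have $\mu(w')\lesssim\la w'-\chi(w)\ra^s\mu(\chi(w))$, and by hypothesis $\la w'-\chi(w)\ra\asymp\la w'-\kappa(w)\ra$. Thus \eqref{decay} yields
\[
\mu(w')|V_g(Tf)(w')|
\lesssim\int_{\rdd}\la w'-\kappa(w)\ra^{s-k}F(w)\,dw
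\lesssim\big(v_{s-k}*(F\circ\kappa^{-1})\big)(w'),
\]
where the last step uses that $\kappa^{-1}$ has bounded Jacobian. As $v_{s-k}\in L^1(\rdd)$, it remains to apply \eqref{young}.
\end{proof}

\begin{theorem}\label{mp}
Let $s\geq0$, $k>2d+s$, $\sigma\in W^{k,\infty}(\rdd)$, $\mu\in\cM_{v_s}$ and $1\leq p\leq\infty$. Then $T$ maps $\cS(\rd)$ into $M^1_\mu$ and has an extension $\tM^p_{\mu\circ\chi}\to\tM^p_\mu$ of norm $\lesssim\|\sigma\|_{W^{k,\infty}}$.
\end{theorem}

\begin{proof}
Take $\kappa=\chi$ in Lemma \ref{dom}. The Jacobian of $\chi$ is bounded, so
\[
\|F\circ\chi^{-1}\|_{L^p}\lesssim\|F\|_{L^p}=\|f\|_{M^p_{\mu\circ\chi}} .
\]
This is the required estimate for $f\in\cS(\rd)$. The case $p=1$ shows that $Tf\in M^1_\mu$. By \eqref{closure}, the extension by density takes its values in $\tM^p_\mu$.
\end{proof}

\section{Boundedness of FIOs on $M^{p,q}_\mu$}

For mixed norms we apply the same lemma with a different $\kappa$.

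\begin{theorem}\label{mpq}
Let $s$, $k$, $\sigma$, $\mu$ be as in Theorem \ref{mp}, and assume \eqref{osc}. Then, for $1\leq p,q\leq\infty$, $T$ has an extension $\tM^{p,q}_{\mu\circ\chi}\to\tM^{p,q}_\mu$ of norm $\lesssim\|\sigma\|_{W^{k,\infty}}$.
\end{theorem}

\begin{proof}
By Hadamard's theorem, the maps $x\mapsto\nabla_\eta\Phi(x,\eta)$, for fixed $\eta$, and $\eta\mapsto\nabla_x\Phi(0,\eta)$ are bilipschitz diffeomorphisms of $\rd$. The moduli of their Jacobian determinants lie between $\delta$ and $J=\sup|\det\partial^2_{x,\eta}\Phi|$. Call $b$ the inverse of the second map, and set
\[
Q_0(x,\eta)=(x,\nabla_x\Phi(0,\eta)),\qquad\kappa=Q_0\circ P^{-1}.
\]
Then $\kappa$ is a bilipschitz diffeomorphism, $\chi-\kappa=(Q-Q_0)\circ P^{-1}$ is bounded by \eqref{osc}, and
\[
\kappa^{-1}(x,\xi)=\big(\nabla_\eta\Phi(x,b(\xi)),\,b(\xi)\big).
\]
For fixed $\xi$, the substitution $y=\nabla_\eta\Phi(x,b(\xi))$ gives
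\[
\|(F\circ\kappa^{-1})(\cdot,\xi)\|_{L^p}\leq\delta^{-1/p}\|F(\cdot,b(\xi))\|_{L^p}.
\]
Taking $L^q$ norms and substituting $\eta=b(\xi)$, we get
\[
\|F\circ\kappa^{-1}\|_{L^{p,q}}\leq\delta^{-1/p}J^{1/q}\|F\|_{L^{p,q}},
\]
infinite exponents included. Lemma \ref{dom} now gives the estimate on $\cS(\rd)$. Moreover $T\cS(\rd)\subset M^1_\mu\subset\tM^{p,q}_\mu$ by Theorem \ref{mp} and \eqref{closure}, and we conclude by density.
\end{proof}

\begin{example}
If $\Phi(x,\eta)=x\eta+\varphi(\eta)$, as for a unimodular Fourier multiplier, then $\chi(y,\eta)=(y-\nabla\varphi(\eta),\eta)$ is already triangular and $\kappa=\chi$. The counterexample in \cite[Proposition 7.1]{CNR} has $\Phi(x,\eta)=x\eta+|x|^2/2$ and $\chi(y,\eta)=(y,y+\eta)$. There the second component of $\chi$ is not at bounded distance from any function of $\eta$ alone.
\end{example}

\section{Symbols in the modulation space $M^{\infty,1}$}\label{rough}

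In this section we write $T_\sigma$ for the operator \eqref{fio}. Fix $\Psi\in\cS(\rdd)$ with $\|\Psi\|_{L^2}=1$. By definition, $\sigma\in M^{\infty,1}(\rdd)$ means that
\[
H(\theta)=\sup_{z\in\rdd}|V_\Psi\sigma(z,\theta)|,\qquad\theta=(\theta_1,\theta_2)\in\rd\times\rd,
\]
is integrable, and then $\|\sigma\|_{M^{\infty,1}}=\|H\|_{L^1}$.

\begin{theorem}\label{sj}
Let $\sigma\in M^{\infty,1}(\rdd)$ and $1\leq p,q\leq\infty$. Assume that $p=q$ or that \eqref{osc} holds. Then $T_\sigma$ has an extension $\tM^{p,q}\to\tM^{p,q}$ of norm $\lesssim\|\sigma\|_{M^{\infty,1}}$.
\end{theorem}

\begin{proof}
Put $\sigma_\theta=V_\Psi\sigma(\cdot,\theta)*\Psi$. These symbols are smooth, with
\begin{equation}\label{pieces}
\|\partial^\alpha\sigma_\theta\|_{L^\infty}\leq H(\theta)\|\partial^\alpha\Psi\|_{L^1}
\quad\text{for every }\alpha .
\end{equation}
The inversion formula \eqref{inv} on $\rdd$ becomes
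\begin{equation}\label{super}
\sigma(u)=\int_{\rdd}e^{2\pi i\theta u}\sigma_\theta(u)\,d\theta .
\end{equation}
Indeed, $\iint|V_\Psi\sigma(z,\theta)\Psi(u-z)|\,dz\,d\theta\leq\|H\|_{L^1}\|\Psi\|_{L^1}$ for all $u$, so the weak integral can be computed pointwise and $\sigma$ is bounded. For $f\in\cS(\rd)$, Fubini's theorem in \eqref{fio} gives
\[
T_\sigma f=\int_{\rdd}\pi(0,\theta_1)\,T_{\sigma_\theta}\,\pi(-\theta_2,0)f\,d\theta .
\]
The integrand is bounded by a multiple of $H(\theta)\|\hat f\|_{L^1}$, so $V_g$ may be applied under the integral sign. We now use Minkowski's inequality, the fact that time-frequency shifts are isometries, and Theorem \ref{mp} or \ref{mpq} with $k=2d+1$ and $\mu\equiv1$. Together with \eqref{pieces} they give
\[
\|T_\sigma f\|_{M^{p,q}}
\lesssim\|f\|_{M^{p,q}}\int_{\rdd}\|\sigma_\theta\|_{W^{2d+1,\infty}}\,d\theta
\lesssim\|\sigma\|_{M^{\infty,1}}\|f\|_{M^{p,q}} .
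\]
The case $p=q=1$ and \eqref{closure} show that $T_\sigma f\in\tM^{p,q}$, and the theorem follows by density.
\end{proof}

\begin{remark}
The decomposition also transfers Theorem \ref{main} to rough symbols. When \eqref{super} is inserted in \eqref{entry}, the factor $e^{2\pi i\theta u}$ replaces $\zeta$ by $\zeta-\theta$, and hence $\rho$ by $\rho-\theta$. By \eqref{pieces},
\[
|\la T_\sigma\pi(w)g,\pi(w')g\ra|\lesssim(H*v_{-k})(\rho)\quad\text{for every }k .
\]
Suppose that $H\leq v_{-s}$ for some real $s>2d$, and choose $k>s+2d$. Since $\la\theta\ra^{-s}\lesssim\la\rho\ra^{-s}\la\rho-\theta\ra^s$, the right-hand side is $\lesssim\la\rho\ra^{-s}\lesssim\la\chi(w)-w'\ra^{-s}$. For Schwartz windows and $s>2d$, this recovers the extension of Theorem \ref{I1} found by Cordero, Gr\"ochenig and Nicola \cite[Theorem 3.3]{CGN}.
\end{remark}

\end{document}
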